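\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsrefs}
\usepackage{hyperref}

\title{On moduli spaces for algebras with two simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{conjecture}{Conjecture}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{maincorollary}{Corollary}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}

\let\mod=\undefined
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
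\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sstab}{ss}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\bdim}{\mathbf{dim}}

\begin{document}

\begin{abstract}
We prove that no algorithm decides whether the moduli spaces of semistable modules over a given finite dimensional algebra are products of projective spaces. The same holds for the density of the $g$-vector fan, and both statements are true already for algebras with two simple modules. More precisely, every recursively enumerable set of integers is the exact locus where these properties fail in some one-parameter family of algebras. The proof uses square-zero extensions of the Kronecker algebra, which pack the moduli spaces of a polynomial family of algebras into those of a single algebra.
\end{abstract}

\maketitle

We work over an algebraically closed field $\Bbbk$ of characteristic $0$. All algebras, modules and bimodules are finite dimensional.

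To an algebra $\Lambda$, a dimension vector $\bd$ and a weight $\theta$, King~\cite{King} attached a projective variety $\calM (\Lambda, \bd)_\theta^{\sstab}$, the moduli space of $\theta$-semistable modules. Chindris proposed to read the representation type of $\Lambda$ off such varieties. The guiding statement of his programme, attributed to Weyman in~\cite{CarrollChindris1}, is the following.

\begin{conjecture}
An algebra is tame if and only if the moduli spaces associated with the irreducible components of its module varieties are products of projective spaces.
\end{conjecture}

Bobi\'nski~\cite{Bobinski} proved this for the quasi-tilted algebras, building on work of Chindris~\cite{Chindris}. Tameness of a quasi-tilted algebra is detected by its Euler form~\cite{Skowronski}, so in this class there is an effective test for the geometric condition. Later papers study the condition in the following form.
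\begin{enumerate}
\item[(W)] Every irreducible component of every moduli space $\calM (\Lambda, \bd)_\theta^{\sstab}$ is a product of projective spaces.
\end{enumerate}
It holds for the acyclic gentle algebras~\cite{CarrollChindris2} and the special biserial algebras~\cite{CCKW}. For every Schur-tame algebra these components are at least rational~\cite{ChindrisKinser}.

Some wild algebras also satisfy (W), for instance the local ones and an algebra of Ringel mentioned in~\cite{Bobinski}. Thus the question behind the conjecture is which algebras satisfy (W). Several weak forms of tameness have been introduced in this context (see~\cite{MousavandPaquette}). One of them is $g$-tameness, that is, the density of the $g$-vector fan, which holds for all tame algebras~\cite{PlamondonYurikusa}. We show that this question has no effective answer.

\begin{theoremA}
Let $S$ be a recursively enumerable subset of $\bbZ$. There is a family of algebras $\Lambda (s)$, $s \in \Bbbk$, with two simple modules and with structure constants in $\bbQ [s]$, such that the following hold.
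\begin{enumerate}
\item If $s \notin S$, then every non-empty moduli space of $\Lambda (s)$ is a projective space, and $\Lambda (s)$ is $g$-tame.
\item If $s \in S$, then the Grassmannian $\Gr (2, 4)$ is a moduli space of $\Lambda (s)$, and $\Lambda (s)$ is not $g$-tame.
\end{enumerate}
\end{theoremA}

\begin{maincorollary}
\begin{enumerate}
\item No algorithm decides whether an algebra given by rational structure constants satisfies \textup{(W)}, and none decides whether it is $g$-tame. This remains true for the algebras with two simple modules and of a suitable fixed dimension.
\item In the variety of algebras of dimension $80$, neither the algebras satisfying \textup{(W)} nor the $g$-tame algebras form a constructible subset. In particular, these properties are not open.
\end{enumerate}
\end{maincorollary}

The second statement may be compared with the conjecture that tameness is an open property~\cite{Han}. The algebras $\Lambda (s)$ are strictly wild for every $s$ (Proposition~\ref{proposition wild}), so the two cases of Theorem~A are not told apart by tameness or by Schur-tameness.

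Theorem~A is a consequence of a general construction. For a local algebra $R$ and an $R$-$R$-bimodule $E$ put
\[
[R, E] := \begin{bmatrix} R & 0 \\ E & R \end{bmatrix}.
\]
By a \emph{polynomial family} we mean a family of algebras $[R, \Coker d (x)]$, $x \in \Bbbk^r$, where $F_0$ and $F_1$ are $R$-$R$-bimodules and $d$ is a polynomial map from $\Bbbk^r$ to the space of bimodule homomorphisms $F_1 \to F_0$. By a \emph{flat family} we mean a family $[R, E (x)]$, where $E (x)$ is a fixed vector space whose bimodule structure depends polynomially on $x$.

\begin{theoremB}
Let $\Gamma (s, t)$, $(s, t) \in \Bbbk^l \times \Bbbk^m$, be a polynomial family with $m \geq 1$. There is a flat family $\Lambda (s)$, $s \in \Bbbk^l$, such that the following hold for every $s$.
\begin{enumerate}
\item Up to isomorphism, the non-empty moduli spaces of $\Lambda (s)$ are exactly the projective spaces and the non-empty moduli spaces of the algebras $\Gamma (s, n)$, $n \in \bbZ^m$.
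\item $\Lambda (s)$ is $g$-tame if and only if $\Gamma (s, n)$ is $g$-tame for all $n \in \bbZ^m$.
\end{enumerate}
If the given family is defined over $\bbQ$, then so is the new one.
\end{theoremB}

The idea is to extend the Kronecker algebra by a bimodule which creates new extensions between consecutive preprojective, or preinjective, modules. The extensions created at the $n$-th place depend on the $n$-th power of an automorphism. In this way the position of a module in the Auslander--Reiten quiver becomes an integer variable. The construction can be iterated, and this gives access to Hilbert's tenth problem. Our bimodule was suggested by the sheaf bimodules on $\bbP^1 \times \bbP^1$ used in noncommutative geometry~\cite{VandenBergh}, but the proofs need only linear algebra.

We point out the limits of these results. Our algebras have loops, and nothing is claimed about triangular algebras or about deciding tameness itself. Moreover, Theorem~A concerns (W), and not the condition on all components of module varieties which appears in the conjecture. The latter is strictly stronger for wild algebras, as we show at the end of the paper.

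Section~\ref{section algebras} collects facts about moduli spaces for the algebras $[R, E]$, and Section~\ref{section Kronecker} does the same for Kronecker modules. The extensions are constructed in Section~\ref{section extensions}. We describe their semistable modules in Section~\ref{section semistable} and their moduli spaces in Section~\ref{section moduli}. The main results are proved in Section~\ref{section final}.

\section{Algebras with two simple modules} \label{section algebras}

Let $\Lambda = [R, E]$. A $\Lambda$-module $V$ consists of two $R$-modules $V_1$, $V_2$ and an $R$-linear map $E \otimes_R V_1 \to V_2$. Its dimension vector is $\bdim V := (\dim V_1, \dim V_2)$. The slope of a non-zero dimension vector $\bd$ is
\[
\mu (\bd) := \frac{d_1}{d_1 + d_2},
\]
and we put $\mu (V) := \mu (\bdim V)$. A non-zero module $V$ is semistable if $\mu (U) \leq \mu (V)$ for all non-zero submodules $U$. It is stable if the inequality is strict whenever $U \neq V$. We use the following standard facts. A submodule of maximal slope is semistable. There are no non-zero maps from a semistable module to a semistable module of smaller slope. Every semistable module has a filtration with stable factors of the same slope, and these factors are unique.

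Let $\mod_\Lambda (\bd)$ be the module variety, with its reduced structure. Assume that $\bd$ is sincere, that is, $d_1, d_2 > 0$. Then semistability in the above sense is King's semistability for the weight
\[
\theta_\bd (\bc) := d_2 c_1 - d_1 c_2,
\]
and we denote the corresponding moduli space by $\calM (\Lambda, \bd)$. By~\cite{King} it is a categorical quotient of the open set $\mod_\Lambda (\bd)^{\sstab}$ of semistable modules by the group $\GL (\bd)$. Two modules have the same image in it if and only if they have the same stable factors.

All other moduli spaces of $\Lambda$ are points or empty. Indeed, a weight vanishing on a sincere $\bd$ is a multiple of $\theta_\bd$. A negative multiple admits no semistable modules, because of the submodule $(0, V_2)$. If a weight vanishes on the support of $\bd$, then the stable factors are the composition factors, so the moduli space is a point.

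\begin{lemma} \label{lemma regular}
Let $\Lambda$ and $\Gamma$ be algebras of the above form, and let $\bd$ and $\bc$ be sincere dimension vectors. Let $\Psi$ map the isomorphism classes in $\mod_\Lambda (\bd)^{\sstab}$ to isomorphism classes in $\mod_\Gamma (\bc)^{\sstab}$. If $\mod_\Lambda (\bd)^{\sstab}$ is covered by open sets on which $\Psi$ is given by regular maps, then $\Psi$ induces a regular map $\calM (\Lambda, \bd) \to \calM (\Gamma, \bc)$.
\end{lemma}

\begin{proof}
The compositions of the local maps with the quotient map agree pointwise on the overlaps. Hence they glue to a regular map $\mod_\Lambda (\bd)^{\sstab} \to \calM (\Gamma, \bc)$. This map is $\GL (\bd)$-invariant, so it factors through the categorical quotient.
\end{proof}

An algebra is $g$-tame if the cones spanned by the $g$-vectors of its two-term silting complexes have dense union in the space of real weights. By a theorem of Asai~\cite{Asai}, which completes a result of~\cite{BrustleSmithTreffinger}, the interiors of these cones are exactly the connected components of the complement of the closure of
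\[
\{ \theta : \text{there is a non-zero $\theta$-semistable module} \}.
\]
Thus an algebra is $g$-tame if and only if this set is nowhere dense. We denote by $\Sigma (\Lambda) \subseteq [0, 1]$ the set of slopes of the semistable $\Lambda$-modules. It contains $0$ and $1$.

\begin{lemma} \label{lemma gtame}
The algebra $\Lambda = [R, E]$ is $g$-tame if and only if $\Sigma (\Lambda)$ is nowhere dense.
\end{lemma}

\begin{proof}
The displayed subset of $\bbR^2$ is the union of the two coordinate axes and of the rays spanned by the weights $\theta_\bd$, where $\bd$ is sincere and $\mu (\bd) \in \Sigma (\Lambda)$.
\end{proof}

\begin{lemma} \label{lemma flat}
Every flat family is a polynomial family.
\end{lemma}

\begin{proof}
View $E (x)$ as a module over $B := R \otimes R^{\op}$, with underlying vector space $E$. It is the cokernel of the map of free $B$-modules
\[
B \otimes B \otimes E \to B \otimes E, \qquad b \otimes b' \otimes e \mapsto b b' \otimes e - b \otimes b' e,
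\]
which depends polynomially on $x$.
\end{proof}

\section{Kronecker modules} \label{section Kronecker}

Let $K = [\Bbbk, \Bbbk^2]$ be the Kronecker algebra, with idempotents $e_1$, $e_2$ and arrows $a, b \in e_2 K e_1$. We refer to~\cite{Ringel1984}*{Section~3.2} for the classification of its modules.

For $j \geq 0$ let $P_j$ be the module with basis $z_0, \ldots, z_{j - 1}$ at the vertex $1$, basis $z_0, \ldots, z_j$ at the vertex $2$, and $a z_p = z_p$, $b z_p = z_{p + 1}$. Let $I_j$ be the dual of $P_j$, with the vertices interchanged. Thus $\bdim P_j = (j, j + 1)$ and $\bdim I_j = (j + 1, j)$. We put
\[
N_i := \begin{cases} P_i & \text{if $i \geq 0$,} \\ I_{- i - 1} & \text{if $i < 0$.} \end{cases}
\]
The modules $N_i$ have trivial endomorphism algebras. The other indecomposable modules are regular and have slope $\frac{1}{2}$. We have
\[
\mu (N_0) < \mu (N_1) < \mu (N_2) < \cdots < \tfrac{1}{2} < \cdots < \mu (N_{-2}) < \mu (N_{-1}),
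\]
and both sequences converge to $\frac{1}{2}$. For $i \neq -1$ the vectors $\bdim N_i$ and $\bdim N_{i + 1}$ form a basis of $\bbZ^2$.

All indecomposable $K$-modules are semistable. Consequently, if all indecomposable summands of a module have slope at least $\nu$, then the same holds for its quotients. Dually, if they all have slope at most $\nu$, then the same holds for its submodules.

We also need the following consequence of the Auslander--Reiten sequences. Let $i \neq -1$ be odd. Then every indecomposable module of slope at least $\mu (N_{i + 1})$ is a quotient of a power of $N_{i + 1}$, and every indecomposable module of slope at most $\mu (N_i)$ embeds in a power of $N_i$.

We divide the indecomposable $K$-modules into \emph{blocks}. For each even $i$ the modules $N_i$ and $N_{i + 1}$ form the $i$-th block, and the regular modules form one more block. The blocks occupy pairwise disjoint intervals of slopes, so they are totally ordered. A module \emph{lies in} a block if all its indecomposable summands belong to it.

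Finally, $\calM (K, (r, r)) \simeq \bbP^r$ for all $r \geq 1$. This is classical, and it is a special case of the last proposition of~\cite{Bobinski}.

\section{Twisted extensions} \label{section extensions}

Fix a local algebra $R$, three $R$-$R$-bimodules $F$, $G$ and $W$, and bimodule homomorphisms
\[
f : F \to W, \qquad g : G \to W, \qquad \rho : W \to W,
\]
where $\rho$ is invertible. For $i \in \bbZ$ put
\[
E_i := W / \bigl( \rho^{i + 1} f (F) + g (G) \bigr) \qquad \text{and} \qquad \Gamma_i := [R, E_i].
\]
Until the end of Section~\ref{section moduli} we assume that
\begin{equation} \label{equation odd}
E_i = 0 \text{ for all odd $i$.}
\end{equation}
In particular, $W = f (F) + g (G)$.

We define a bimodule $X$ over $K \otimes R$ by
\[
e_1 X e_1 = e_2 X e_2 := F \oplus G, \qquad e_2 X e_1 := F \oplus W \oplus G, \qquad e_1 X e_2 := 0.
\]
The algebra $R$ acts componentwise on both sides. The arrows act on $e_1 X e_1$ from the left and on $e_2 X e_2$ from the right by
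\begin{align*}
a \cdot (u, v) & := (u, g (v), 0), & (u, v) \cdot a & := (u, \rho g (v), 0), \\
b \cdot (u, v) & := (0, \rho f (u), v), & (u, v) \cdot b & := (0, f (u), v).
\end{align*}
These maps commute with both actions of $R$, and there are no further axioms to check since $e_1 X e_2 = 0$. Let
\[
\Lambda := (K \otimes R) \ltimes X
\]
be the trivial extension, so $X$ is an ideal of $\Lambda$ with $X^2 = 0$. Then $\Lambda = [R', E']$, where
\begin{equation} \label{equation shape}
R' = R \ltimes (F \oplus G) \qquad \text{and} \qquad E' = R a \oplus R b \oplus F \oplus W \oplus G.
\end{equation}
Note that $R'$ is local. A $\Lambda$-module is a $K \otimes R$-module $M$ together with a homomorphism $X \otimes_{K \otimes R} M \to M$ such that $X (X M) = 0$.

For $K$-modules $N$ and $Y$ put
\[
H (N, Y) := \Hom_K (X \otimes_K N, Y) = \Hom_K (N, \Hom_K (X, Y)).
\]
This is the space of $K$-$K$-bimodule maps $X \to \Hom_\Bbbk (N, Y)$. Hence an element of $H (N, Y)$ consists of linear maps
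\[
u_1, v_1 : e_1 N \to e_1 Y, \qquad u_2, v_2 : e_2 N \to e_2 Y, \qquad \widehat{w} : e_1 N \to e_2 Y,
\]
depending linearly on $u \in F$, $v \in G$ and $w \in W$, such that
\begin{equation} \label{equation system}
\begin{aligned}
a u_1 & = u_2 a, & \qquad b u_1 & = \widehat{\rho f (u)}, & \qquad u_2 b & = \widehat{f (u)}, \\
b v_1 & = v_2 b, & a v_1 & = \widehat{g (v)}, & v_2 a & = \widehat{\rho g (v)}.
\end{aligned}
\end{equation}
The two actions of $R$ on $X$ make $H (N, Y)$ an $R$-$R$-bimodule. The following computation is the key step of the paper.

\begin{lemma} \label{lemma computation}
For every $i \neq -1$ there is an isomorphism of $R$-$R$-bimodules $H (N_{i + 1}, N_i) \simeq \Hom_\Bbbk (E_i, \Bbbk)$.
\end{lemma}

\begin{proof}
Assume first that $i \geq 0$, so $N = P_{i + 1}$ and $Y = P_i$. Denote the coefficients of $z_q$ in $u_1 (z_p)$, $u_2 (z_p)$, $v_1 (z_p)$, $v_2 (z_p)$ and $\widehat{w} (z_p)$ by $\alpha_{p, q}$, $\alpha_{p, q}'$, $\beta_{p, q}$, $\beta_{p, q}'$ and $\omega_{p, q}$, respectively. They are linear forms on $F$, $G$ or $W$. We agree that a coefficient is zero if $z_q$ does not exist at the relevant vertex of $Y$. Thus $\alpha_{p, q}$ and $\beta_{p, q}$ vanish for $q \in \{ -1, i \}$, and $\omega_{p, q}$ vanishes for $q \in \{ -1, i + 1 \}$.

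The system~\eqref{equation system} says that, for $0 \leq p, q \leq i$,
\begin{align*}
\alpha_{p, q} & = \alpha_{p, q}', & \alpha_{p, q - 1} & = \omega_{p, q} \rho f, & \alpha_{p + 1, q}' & = \omega_{p, q} f, \\
\beta_{p, q - 1} & = \beta_{p + 1, q}', & \beta_{p, q} & = \omega_{p, q} g, & \beta_{p, q}' & = \omega_{p, q} \rho g.
\end{align*}
These equations express all $\alpha$, $\alpha'$, $\beta$ and $\beta'$ through the $\omega$. After eliminating them we are left with
\begin{align*}
\omega_{p, 0} \rho f & = 0, & \omega_{p, i} g & = 0 & & (0 \leq p \leq i), \\
\omega_{p, q + 1} \rho f & = \omega_{p - 1, q} f, & \omega_{p, q} \rho g & = \omega_{p - 1, q - 1} g & & (1 \leq p \leq i, \; 0 \leq q \leq i).
\end{align*}
Equivalently, $\omega_{0, 0} \rho f = 0$, $\omega_{i, i} g = 0$, and the form $\omega_{p, q} \rho - \omega_{p - 1, q - 1}$ vanishes on both $f (F)$ and $g (G)$ for $1 \leq p \leq i$ and $0 \leq q \leq i + 1$. Since $W = f (F) + g (G)$, the last condition means that
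\[
\omega_{p - 1, q - 1} = \omega_{p, q} \rho \qquad (1 \leq p \leq i, \; 0 \leq q \leq i + 1).
\]

We follow this relation along the diagonals, using that $\rho$ is invertible. If $p > q$, we reach $\omega_{p - q - 1, -1} = 0$. If $p < q$, we reach $\omega_{p - q + i + 1, i + 1} = 0$. Hence $\omega_{p, q} = 0$ for $p \neq q$, while $\omega_{p, p} = \omega \rho^{i - p}$, where $\omega := \omega_{i, i}$. The two remaining conditions become $\omega \rho^{i + 1} f = 0$ and $\omega g = 0$. Thus $\omega$ is an arbitrary linear form on $E_i$. The map sending a solution to $\omega$ commutes with both actions of $R$.

Now let $i \leq -2$ and put $j := - i - 2$, so $N = I_j$ and $Y = I_{j + 1}$. Transposing all maps in~\eqref{equation system} gives the same system for the modules $P_{j + 1}$ and $P_j$, with $(\rho, f, g)$ replaced by $(\rho^{-1}, \rho f, \rho g)$. By the first part, its solutions correspond to the linear forms on
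\[
W / \bigl( \rho^{- j - 1} \rho f (F) + \rho g (G) \bigr).
\]
Since $- j - 1 = i + 1$, the map $\rho$ induces an isomorphism from $E_i$ onto this bimodule.
\end{proof}

\begin{lemma} \label{lemma blocks}
If $N$ lies in a higher block than $Y$, then $H (N, Y) = 0$.
\end{lemma}

\begin{proof}
There is an odd $i \neq -1$ such that the summands of $N$ have slope at least $\mu (N_{i + 1})$ and those of $Y$ have slope at most $\mu (N_i)$. Then $N$ is a quotient of a power of $N_{i + 1}$, and $Y$ embeds in a power of $N_i$. The functor $H$ is left exact in each variable, so the claim follows from Lemma~\ref{lemma computation} and~\eqref{equation odd}.
\end{proof}

We often use this lemma in the following form. If a $K$-module $N$ lies in a block, then $X \otimes_K N$ has no summands in lower blocks, and $\Hom_K (X, N)$ has no summands in higher blocks.

\section{Semistable modules} \label{section semistable}

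We keep the algebra $\Lambda$ of Section~\ref{section extensions}. When we speak of the summands or the block of a $\Lambda$-module, we mean those of its restriction to $K$. The elements of $R$ act on this restriction as endomorphisms.

\begin{lemma} \label{lemma one block}
Every semistable $\Lambda$-module lies in a single block.
\end{lemma}

\begin{proof}
Let $M'$ be the sum of the summands of $M$ from the highest block which occurs in $M$. It is invariant under the $K$-endomorphisms of $M$, hence under $R$. It is invariant under $X$, because $H (M', M / M') = 0$ by Lemma~\ref{lemma blocks}. Thus $M'$ is a $\Lambda$-submodule. If $M' \neq M$, then $\mu (M') > \mu (M)$, a contradiction.
\end{proof}

Let $J := (K \otimes \rad R) \oplus X$. This is a nilpotent ideal of $\Lambda$ with $\Lambda / J = K$, so we may view $K$-modules as $\Lambda$-modules. As a $K$-$K$-bimodule, $J$ is isomorphic to $K^r \oplus X$ for some $r$.

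\begin{lemma} \label{lemma ends}
If $M$ is a stable $\Lambda$-module of slope $\frac{1}{2}$ or $\mu (N_i)$, $i \in \bbZ$, then $J M = 0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma one block} the module $M$ lies in a block, and $\mu (M)$ is the smallest or the largest slope in this block.

Assume that it is the smallest one. The module $J M$ is a quotient of $M^r \oplus (X \otimes_K M)$, so its summands have slope at least $\mu (M)$. It is a proper submodule of the stable module $M$, hence it is zero.

Assume that it is the largest one, and let $M^J$ be the submodule of elements annihilated by $J$. Then $M / M^J$ embeds in
\[
\Hom_K (J, M) \simeq M^r \oplus \Hom_K (X, M),
\]
so its summands have slope at most $\mu (M)$. Since $M^J \neq 0$ and $M$ is stable, we get $M^J = M$.
\end{proof}

For the rest of the section fix an even $i$, and write $N^+ := N_{i + 1}$ and $N^- := N_i$. Let $A$ and $B$ be $R$-modules. By Lemma~\ref{lemma computation}, the $K$-linear maps $X \otimes_K N^+ \otimes A \to N^- \otimes B$ correspond to the linear maps $E_i \otimes A \to B$. This correspondence respects the actions of $R$, so it restricts to an isomorphism
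\begin{equation} \label{equation adjoint}
\Hom_{K \otimes R} \bigl( X \otimes_{K \otimes R} (N^+ \otimes A), N^- \otimes B \bigr) \simeq \Hom_R (E_i \otimes_R A, B).
\end{equation}

We use it to define two functors. For a $\Gamma_i$-module $V$ put
\[
\ind V := (N^+ \otimes V_1) \oplus (N^- \otimes V_2).
\]
Here $X$ annihilates the second summand, and it maps the first summand to the second one by the map corresponding to $E_i \otimes_R V_1 \to V_2$ under~\eqref{equation adjoint}. The functor $\ind$ is exact, and
\[
\mu (\ind V) = h_i (\mu (V)),
\]
where $h_i : [0, 1] \to [\mu (N^-), \mu (N^+)]$ is an increasing fractional linear bijection.

Conversely, let $M$ be a $\Lambda$-module which lies in the $i$-th block, and let $M'$ be the sum of the images of all $K$-linear maps $N^+ \to M$. Since $\Hom_K (N^+, N^-) = 0$, we have
\[
M' = N^+ \otimes A \qquad \text{and} \qquad M / M' = N^- \otimes B,
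\]
where $A := \Hom_K (N^+, M)$ and $B$ is the dual of $\Hom_K (M, N^-)$. Both $A$ and $B$ are $R$-modules. By~\eqref{equation adjoint}, the composition $X \otimes_{K \otimes R} M' \to M \to M / M'$ turns the pair $(A, B)$ into a $\Gamma_i$-module $\res M$. This construction is functorial. Moreover, $\res \ind V \simeq V$ and $\bdim \ind \res M = \bdim M$.

\begin{lemma} \label{lemma split}
If $M$ is a semistable $\Lambda$-module with $\mu (N^-) < \mu (M) < \mu (N^+)$, then $M \simeq \ind \res M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma one block} the module $M$ lies in the $i$-th block. We show that $M = M' \oplus X M$.

Let $L := \{ m \in M' : X m \subseteq M' \}$. This is the kernel of the natural $K$-linear map $M' \to \Hom_K (X, M / M')$. The image of this map is a quotient of a power of $N^+$, and it is a submodule of a module whose summands have slope at most $\mu (N^+)$. Hence the image is a power of $N^+$, and therefore so is $L$. Clearly $L$ is invariant under $R$. Since $X^2 = 0$, we have
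\[
X L \subseteq M' \cap X M \subseteq L.
\]
Thus $L$ is a $\Lambda$-submodule. As $\mu (N^+) > \mu (M)$, it is zero, and so $M' \cap X M = 0$.

The summands of $X M$ have slope at least $\mu (N^-)$, since $X M$ is a quotient of $X \otimes_K M$. Therefore the image of $X M$ in $M / M'$ is a power of $N^-$, and so is $M / (M' + X M)$. This is a quotient $\Lambda$-module of $M$. As $\mu (N^-) < \mu (M)$, it is zero.

We have shown that $M = M' \oplus X M$ as $K \otimes R$-modules. The ideal $X$ annihilates $X M \simeq M / M'$, and it maps $M'$ to $X M$. This is the definition of $\ind \res M$.
\end{proof}

\begin{lemma} \label{lemma semistable}
A $\Gamma_i$-module $V$ with sincere dimension vector is semistable if and only if $\ind V$ is semistable.
\end{lemma}

\begin{proof}
If $\ind V$ is semistable, then so is $V$, because $\ind$ is exact and $h_i$ is increasing.

Conversely, let $V$ be semistable and suppose that $\ind V$ is not. Then $\ind V$ has a semistable submodule $L$ with
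\[
\mu (N^-) < \mu (\ind V) < \mu (L) \leq \mu (N^+).
\]
By Lemma~\ref{lemma one block} the module $L$ lies in the $i$-th block, and $N^+$ is one of its summands. We claim that $\res L$ is semistable. If $\mu (L) = \mu (N^+)$, then $\res L$ is supported at one vertex. Otherwise the claim follows from Lemma~\ref{lemma split} and the first part of the proof.

Moreover, $\mu (\res L) > \mu (V)$, since $h_i (\mu (\res L)) = \mu (L)$. But the inclusion of $L$ induces a map $\res L \to V$, which is injective and non-zero at the vertex $1$. This is a contradiction.
\end{proof}

\section{Moduli spaces} \label{section moduli}

We can now list all moduli spaces of the algebra $\Lambda$ of Section~\ref{section extensions}.

\begin{proposition} \label{proposition moduli}
Let $\bd$ be a sincere dimension vector.
\begin{enumerate}
\item If $\bd = (r, r)$, then $\calM (\Lambda, \bd) \simeq \bbP^r$.
\item If $\bd = c_1 \bdim N_{i + 1} + c_2 \bdim N_i$, where $i$ is even and $\bc = (c_1, c_2)$ is a sincere dimension vector, then $\calM (\Lambda, \bd) \simeq \calM (\Gamma_i, \bc)$.
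\item In all other cases $\calM (\Lambda, \bd)$ is a point or empty.
\end{enumerate}
Moreover, $\Lambda$ is $g$-tame if and only if $\Gamma_i$ is $g$-tame for all even $i$.
\end{proposition}

\begin{proof}
(1) A semistable $K$-module is semistable as a $\Lambda$-module. A semistable $\Lambda$-module of slope $\frac{1}{2}$ is regular by Lemma~\ref{lemma one block}, hence it is semistable as a $K$-module. By Lemma~\ref{lemma regular} we obtain regular maps
\[
\calM (K, \bd) \to \calM (\Lambda, \bd) \to \calM (K, \bd),
\]
whose composition is the identity. By Lemma~\ref{lemma ends} the stable factors of a semistable $\Lambda$-module of slope $\frac{1}{2}$ are $K$-modules. Hence they are also the stable factors of its restriction to $K$. Thus the opposite composition is the identity as well, and $\calM (\Lambda, \bd) \simeq \calM (K, \bd) \simeq \bbP^r$.

(2) By Lemmas~\ref{lemma split} and~\ref{lemma semistable}, the functors $\ind$ and $\res$ give mutually inverse bijections between the isomorphism classes in $\mod_{\Gamma_i} (\bc)^{\sstab}$ and in $\mod_\Lambda (\bd)^{\sstab}$. It remains to check the assumption of Lemma~\ref{lemma regular} for both of them.

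The functor $\ind$ is given by a regular map of module varieties. The modules $M \in \mod_\Lambda (\bd)^{\sstab}$ are all isomorphic over $K$ to $N_{i + 1}^{c_1} \oplus N_i^{c_2}$. Therefore the spaces $\Hom_K (N_{i + 1}, M)$ and $\Hom_K (M, N_i)$ have constant dimension, and they form vector bundles over the reduced variety $\mod_\Lambda (\bd)^{\sstab}$. Wherever both bundles are trivial, $\res$ is given by a regular map.

(3) Assume that there is a semistable module with dimension vector $\bd$. By Lemma~\ref{lemma one block} we have $\mu (\bd) = \mu (N_i)$ for some $i$. By Lemma~\ref{lemma ends}, the module $N_i$ is the only stable $\Lambda$-module of this slope. Hence the moduli space is a point.

Finally, Lemmas~\ref{lemma one block}, \ref{lemma split} and~\ref{lemma semistable} show that
\[
\Sigma (\Lambda) = \bigl\{ \tfrac{1}{2} \bigr\} \cup \bigcup_{\text{$i$ even}} h_i (\Sigma (\Gamma_i)).
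\]
The images of the maps $h_i$ are pairwise disjoint intervals, which accumulate only at $\frac{1}{2}$. Hence $\Sigma (\Lambda)$ is nowhere dense if and only if all the sets $\Sigma (\Gamma_i)$ are, and we apply Lemma~\ref{lemma gtame}.
\end{proof}

\section{Moduli spaces for polynomial families} \label{section final}

We first show that the bimodules $E_i$ may be prescribed.

\begin{lemma} \label{lemma realize}
Let $F_0$ and $F_1$ be $R$-$R$-bimodules and let $D \geq 0$. There are bimodules $F$, $G$, $W$ and maps $g$, $\rho$ with the following property. For every polynomial $d (t)$ of degree at most $D$, whose coefficients are bimodule homomorphisms $F_1 \to F_0$, there is a homomorphism $f : F \to W$ such that
\[
E_{2 n + 1} = 0 \qquad \text{and} \qquad E_{2 n} \simeq \Coker d (n) \qquad (n \in \bbZ).
\]
The map $f$ depends polynomially on the coefficients of $d$.
\end{lemma}

\begin{proof}
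Let $\calP$ be the bimodule of polynomials in $t$ of degree at most $D$ with coefficients in $F_0$. Put
\[
W := \calP \oplus \calP, \qquad \rho \bigl( p (t), q (t) \bigr) := \bigl( q (t + 1), p (t + 1) \bigr).
\]
Let $G$ be the kernel of the surjection $\pi : W \to F_0$ given by $\pi (p, q) := p (0)$, and let $g$ be the inclusion. Finally, put
\[
F := F_0 \oplus F_1, \qquad f (y, y') := \Bigl( y, \; d \bigl( \tfrac{t - 1}{2} \bigr) y' \Bigr),
\]
where $y$ is viewed as a constant polynomial. Then $E_i \simeq \Coker (\pi \rho^{i + 1} f)$, and
\[
\pi \rho^{i + 1} f (y, y') = \begin{cases} y & \text{if $i$ is odd,} \\ d \bigl( \frac{i}{2} \bigr) y' & \text{if $i$ is even.} \end{cases} \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $\Gamma (s, t) = [R, \Coker d (s, t)]$, and assume first that $m = 1$. Let $D$ bound the degree of $d$ in $t$. For each $s$ we apply Lemma~\ref{lemma realize} to the polynomial $d (s, -)$, and we let $\Lambda (s)$ be the resulting algebra of Section~\ref{section extensions}. Condition~\eqref{equation odd} holds, and $\Gamma_{2 n} \simeq \Gamma (s, n)$. Hence (1) and (2) follow from Proposition~\ref{proposition moduli} and the description of the remaining moduli spaces in Section~\ref{section algebras}.

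Only the map $f$ depends on $s$. By~\eqref{equation shape} we have $\Lambda (s) = [R', E' (s)]$, where the algebra $R'$ and the vector space $E' (s)$ are independent of $s$, and the bimodule structure is polynomial in $s$. Thus the family is flat.

Now let $m > 1$. We apply the previous case to the variable $t_m$, treating $(s, t_1, \ldots, t_{m - 1})$ as the parameter. The resulting family is flat, hence polynomial by Lemma~\ref{lemma flat}, and we apply the inductive hypothesis to it. All steps preserve rationality of the structure constants.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Matiyasevich}, there is a polynomial $U \in \bbZ [t_1, \ldots, t_m]$ such that $S$ is the set of first coordinates of the zeros of $U$ in $\bbZ^m$. Let $R := \Bbbk$, and define $d (s, t) : \Bbbk^4 \oplus \Bbbk^4 \to \Bbbk^4$ by
\[
d (s, t) (y, y') := (s - t_1) y + U (t) y'.
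\]
For $n \in \bbZ^m$, the algebra $\Gamma (s, n)$ is $[\Bbbk, \Bbbk^4]$ if $s = n_1$ and $U (n) = 0$. Otherwise it is $\Bbbk \times \Bbbk$. The first case occurs for some $n$ if and only if $s \in S$. Let $\Lambda (s)$ be the family given by Theorem~B.

The algebra $\Bbbk \times \Bbbk$ is $g$-tame, and its non-empty moduli spaces are points. This proves (1).

The algebra $[\Bbbk, \Bbbk^4]$ is the path algebra of the quiver with four parallel arrows. A module with dimension vector $(1, 2)$ is a linear map $\Bbbk^4 \to \Bbbk^2$, and it is semistable if and only if this map is onto. Hence the corresponding moduli space is $\Gr (2, 4)$. Moreover, every sincere $\bd$ with $\frac{1}{3} \leq \mu (\bd) \leq \frac{2}{3}$ lies in the fundamental region of this wild quiver. So it is a Schur root~\cite{Kac}, and there are stable modules with dimension vector $\bd$ by~\cite{Schofield}*{Theorem~6.1}. By Lemma~\ref{lemma gtame} this algebra is not $g$-tame. This proves (2).
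\end{proof}

\begin{proof}[Proof of the Corollary]
The variety $\Gr (2, 4)$ is irreducible. It is not a product of projective spaces, as it has Picard rank one and is not isomorphic to $\bbP^4$. Hence in Theorem~A both (W) and $g$-tameness are equivalent to $s \notin S$. Taking for $S$ a recursively enumerable set which is not recursive, we obtain (1).

For (2) apply the proof of Theorem~B to $R = \Bbbk$, $F_0 = F_1 = \Bbbk^4$ and $d (s, t) = (s - t) \id$. Here $D = 1$, so the spaces $F$, $G$ and $W$ have dimensions $8$, $12$ and $16$. By~\eqref{equation shape} we have $\dim \Lambda (s) = 2 \cdot 21 + 38 = 80$. As above, each of the two properties holds if and only if $s \notin \bbZ$, and $\Bbbk \setminus \bbZ$ is not a constructible subset of the affine line.
\end{proof}

In the last family the failure of (W) comes arbitrarily late. If $s$ is a non-negative integer, then $\Gr (2, 4)$ appears at the dimension vector $(6 s + 1, 6 s + 4)$. All non-empty moduli spaces for dimension vectors of slope outside the interval $(\mu (P_{2 s}), \mu (P_{2 s + 1}))$ are projective spaces.

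Recall that an algebra is strictly wild if its module category contains, as a full exact subcategory, the module category of a wild quiver.

\begin{proposition} \label{proposition wild}
The algebras $\Lambda (s)$ constructed in the proof of Theorem~A are strictly wild for all $s \in \Bbbk$.
\end{proposition}

\begin{proof}
Consider the data of Lemma~\ref{lemma realize} used in the last step of the construction. The bimodule $F_0$ is free of rank at least $3$: it is either $\Bbbk^4$ or the bimodule $B \otimes E$ from Lemma~\ref{lemma flat}. Hence the linear forms $\lambda$ on $F_0$ which vanish on $(\rad R) F_0 + F_0 (\rad R)$ form a space of dimension at least $3$. For such a form put $\omega (p, q) := \lambda (p_D - q_D)$, where $p_D$ and $q_D$ are the coefficients of $t^D$. Then $\omega \rho = - \omega$.

Let $Y_\pm$ be the $K$-modules with dimension vector $(1, 1)$ on which $a = 1$ and $b = \pm 1$. The formulas
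\[
u_1 = u_2 = \omega f (u), \qquad v_1 = - v_2 = \omega g (v), \qquad \widehat{w} = \omega (w)
\]
solve~\eqref{equation system} for $N = Y_+$ and $Y = Y_-$. They define a $\Lambda (s)$-module structure on $Y_+ \oplus Y_-$, with $\rad R$ acting as zero. It is an extension of $Y_+$ by $Y_-$, which depends linearly on $\lambda$ and does not split if $\lambda \neq 0$. Thus $\dim \Ext_{\Lambda (s)}^1 (Y_+, Y_-) \geq 3$.

The modules $Y_+$ and $Y_-$ have trivial endomorphism algebras and no non-zero maps between them. Therefore the extensions of powers of $Y_+$ by powers of $Y_-$ form a full exact subcategory, which is equivalent to the module category of a quiver with at least three parallel arrows (see~\cite{Ringel1976}).
\end{proof}

We end with the example announced in the introduction. Let $\Lambda = K \otimes \Bbbk [\varepsilon] / (\varepsilon^2)$. This is the algebra of Section~\ref{section extensions} for $R = \Bbbk [\varepsilon] / (\varepsilon^2)$ and $F = G = W = 0$, so it satisfies (W) and $\calM (\Lambda, (3, 3)) \simeq \bbP^3$. The modules in $\mod_\Lambda (3, 3)$ on which $a$ is invertible and $\varepsilon$ is non-zero form an irreducible open set, whose closure is an irreducible component. On these modules $a^{-1} b$ commutes with a nilpotent matrix of rank one, so it has a repeated eigenvalue, and it is otherwise unrestricted. The moduli space of this component is thus the discriminant surface in the space $\bbP^3$ of binary cubic forms, which is singular.

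\end{document}
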